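\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{reduction}[theorem]{Reduction}

\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\agr}{\operatorname{agr}}
\newcommand{\SDP}{\operatorname{SDP}}
\newcommand{\pmo}{\{\pm1\}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On the Approximability of Entangled $k$-Player Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $k$ entangled players who each answer a referee with one bit, and the task of estimating their best winning probability. We show that the optimal polynomial-time approximation ratio for this task is $(1+o(1))k/2^k$, assuming $\mathrm{P}\neq\mathrm{NP}$ and the hardness of Unique Games. Starting from Label Cover alone, we show that beating $2k/2^k$ is NP-hard. This improves on the bound $2^{-\lfloor k/3\rfloor}$ that follows from three-player XOR games, and matches a semidefinite program. We also prove that entanglement raises the value of a game with $d$ answers per player by a factor of at most $d^{k/2}$, improving on $d^{k-1}$, and that the exponent $k/2$ is optimal. Our main tool is a dimension-free decoupling inequality, which turns an entangled strategy for a long code test directly into a classical labeling.
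\end{abstract}

\section{Introduction}

Nonlocal games are a common language for Bell inequalities, multi-prover proof systems and constraint satisfaction. A referee sends one question to each of several players, who may not communicate, and accepts or rejects their answers. Computing the best winning probability $\omega$ of classical players is a constraint satisfaction problem (CSP). If the players share an entangled state, their winning probability $\omega^*$ can be larger, and a sound classical proof system can become unsound~\cite{CHTW04}.

On the algorithms side, semidefinite programs (SDPs) compute $\omega^*$ for two-player XOR games~\cite{CHTW04}, and approximate it for two-player games with one-bit answers~\cite{Bei10} and for unique games~\cite{KRT10}. On the hardness side, the first results had inverse-polynomial gaps~\cite{KKMTV11}. Constant gaps came from proving that multilinearity and low-degree tests are sound against entanglement~\cite{IV12,Vid16}.

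This line of work led to the theorem $\mathrm{MIP}^*=\mathrm{RE}$~\cite{JNVWY20}, and it is now known that approximating $\omega^*$ within a small constant is undecidable even for two players with one-bit answers~\cite{CCT26}. These results rule out very good approximations. They do not locate the ratio at which the problem becomes easy.

We study this threshold for $k$ players who each answer with one bit. The classical version is well understood. Following Samorodnitsky and Trevisan~\cite{ST06} and Austrin and Mossel~\cite{AM09}, De and Mossel showed that beating $(k+1)/2^k$ for odd $k$, or $(k+2)/2^k$ for even $k$, is Unique Games hard~\cite{DM13}. Chan proved NP-hardness at $2k/2^k$ from Label Cover~\cite{Cha16}. In the other direction, the SDP of Makarychev and Makarychev~\cite{MM14} was recently shown to give the ratio $k/2^k$ by Bakshi~\cite{Bak26}, and the ratio $(1-o(1))k/2^k$ by Makarychev~\cite{Mak26}.

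Much less is known for entangled players. Vidick stated that three-player XOR games are NP-hard to approximate with a ratio better than $1/2$~\cite{Vid16}. The underlying analysis of the low-degree test was later found to have a gap, and the statement has been recovered in two recent preprints~\cite{LD26,LIN26}. Playing this game on disjoint triples of players gives hardness at $2^{-\lfloor k/3\rfloor}$, which is the best explicit bound we can read off from the literature. We determine the threshold up to a factor $1+2/k$. Let $K\le 2k$ be the least power of two larger than $k$, and let $k^+\in\{k+1,k+2\}$ be the least even integer larger than $k$.

\begin{theorem}[Main theorem]\label{thm:main}
Fix $k\ge3$ and $\varepsilon>0$, and consider $k$-player games with one-bit answers.
\begin{enumerate}
\item[(a)] It is NP-hard to distinguish $\omega\ge1-\varepsilon$ from $\omega^*\le K/2^k+\varepsilon$.
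\item[(b)] Assuming the Unique Games Conjecture, it is NP-hard to distinguish $\omega\ge1/k^+-\varepsilon$ from $\omega^*\le2^{-k}+\varepsilon$. Hence no ratio better than $k^+/2^k$ is achievable in polynomial time unless $\mathrm{P}=\mathrm{NP}$.
\item[(c)] For $k\ge10$, there is a polynomial-time $(k/2^k-\varepsilon)$-approximation of $\omega^*$.
\end{enumerate}
\end{theorem}

A proof of the Unique Games Conjecture was released in September 2026~\cite{OAI26}. We use its statement only in part (b). Part (c) is a short consequence of Bakshi's rounding theorem, and our contribution is parts (a) and (b). More generally, we show that every predicate supporting a balanced pairwise independent distribution remains approximation resistant for entangled players (Theorem~\ref{thm:restated}).

Our method also determines how much entanglement can help in a game with $d$ answers per player. Letting all but one player guess gives $\omega^*\le d^{k-1}\omega$. For $k=2$ this is tight up to logarithms~\cite{BRSW12,PV16}. For every $k\ge3$ the true exponent is smaller.

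\begin{theorem}[Largest Bell violation of a game]\label{thm:bell}
Let $k\ge2$. Every $k$-player game with $d$ answers per player satisfies $\omega^*\le d^{k/2}\omega$. For every $d\ge4$, some such game satisfies
\[
\frac{\omega^*}{\omega}\ge\frac{d^{k/2}}{6^k(\ln d)^{k+3}}\,.
\]
\end{theorem}

The two theorems exhibit an NP-complete regime between the undecidable one and the easy one. Let $k\ge9$, let $\gamma$ be a rational number with $2^{k/2}\le\gamma<2^k/K$, and consider distinguishing $\omega^*\ge c$ from $\omega^*<c/\gamma$, given $c$ and a game with one-bit answers. This is NP-hard by Theorem~\ref{thm:main}(a). It is in NP by Theorem~\ref{thm:bell}, since a classical strategy of value at least $c/\gamma$ is a witness.

We use the reductions of Chan~\cite{Cha16} and of Austrin and Mossel~\cite{AM09}, both built on H\aa stad's long code test~\cite{Has01}, and we add no test to protect them from entanglement. The usual analysis would decode the players' measurements into an \emph{entangled} strategy for the starting game. That cannot prove part (b), since entangled unique games are easy~\cite{KRT10}. We decode into a \emph{classical} labeling instead.

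The main step is a decoupling inequality (Section~\ref{sec:decoupling}). The bias of a parity of the answers is the expectation of a Hermitian operator $H$. Pairwise independence lets us write $H$ as a sum of tensor products, each containing discrete derivatives of three players' observables. We then replace the top eigenvector of $H$ by the product state $\phi$ closest to it. Its overlap with $\phi$ may be tiny, but this overlap cancels from the estimate. What remains is a bound on $\norm H$ in terms of influences evaluated at $\phi$. These are ordinary numbers, one list for each vertex, and they define a random labeling.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Nonlocal games.}
In a $k$-player game, the referee draws questions $q=(q_1,\dots,q_k)$ from a distribution $\nu$ on a finite set and receives answers $a=(a_1,\dots,a_k)$. The referee may use private coins, and accepts with probability $V(a\mid q)$. We call $C=(q,a)$ a \emph{clause} and give it the weight $w_C=\nu(q)V(a\mid q)$. A game is presented by listing its rational weights, and we put $W=\sum_Cw_C$.

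An entangled strategy consists of finite-dimensional Hilbert spaces $\calH_i$, a unit vector $\psi\in\calH_1\otimes\dots\otimes\calH_k$, and operators $P_i^{q_i,a_i}\succeq0$ on $\calH_i$ with $\sum_{a_i}P_i^{q_i,a_i}=I$. Its value is
\[
\sum_Cw_C\langle\psi,P_C\psi\rangle,\qquad\text{where}\quad P_C=P_1^{q_1,a_1}\otimes\dots\otimes P_k^{q_k,a_k}.
\]
The supremum of these values is $\omega^*$. The classical value $\omega$ is the maximum over strategies in which each $a_i$ is a function of $q_i$. If $\psi$ is a product vector, the players answer independently, so the value is at most $\omega$. An $\alpha$-approximation outputs a number in $[\alpha\omega^*,\omega^*]$.

\paragraph{Vectors and operators.}
We write $[m]=\{1,\dots,m\}$, and $\norm\cdot$ denotes both the Euclidean norm and the operator norm. A \emph{contraction} has norm at most one. A \emph{product operator} has the form $B_1\otimes\dots\otimes B_k$. When the answers are $\pm1$, the \emph{observable} $A_i^{q_i}=P_i^{q_i,+1}-P_i^{q_i,-1}$ is a Hermitian contraction. Given $q$, the expectation of $\prod_{i\in S}a_i$ is $\langle\psi,\bigotimes_{i\in S}A_i^{q_i}\psi\rangle$, with identities on the other factors.

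\paragraph{Fourier analysis.}
A function $F$ from $\pmo^L$ to Hermitian operators has an expansion $F(x)=\sum_{\alpha\subseteq[L]}\widehat F(\alpha)\prod_{s\in\alpha}x(s)$ with Hermitian coefficients. For uniform $x$ and every vector $\phi$, Parseval's identity gives
\[
\E\,F(x)^2=\sum_\alpha\widehat F(\alpha)^2,\qquad \E\norm{F(x)\phi}^2=\sum_\alpha\norm{\widehat F(\alpha)\phi}^2.
\]

\paragraph{Label Cover.}
An instance $\calL$ is a distribution over constraints $(u,v,\pi)$, where $u$ and $v$ lie in disjoint vertex sets and $\pi\colon[L]\to[R]$. A labeling $\ell$ assigns values $\ell(u)\in[R]$ and $\ell(v)\in[L]$, and $\val(\calL)=\max_\ell\Pr[\pi(\ell(v))=\ell(u)]$. For every $\delta>0$, there are constants $L,R$ for which it is NP-hard to distinguish $\val(\calL)=1$ from $\val(\calL)\le\delta$~\cite{ALMSS98,Raz98}. The Unique Games Conjecture~\cite{Kho02} asserts the same for $\val(\calL)\ge1-\delta$ versus $\val(\calL)\le\delta$, with $L=R$ and every $\pi$ a bijection.

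\section{Background and Warm Up}\label{sec:warmup}

We first give the algorithm. We then prove Theorem~\ref{thm:bell} and deduce hardness at $2k/2^{k/2}$, which already improves on $2^{-\lfloor k/3\rfloor}$ for large $k$. This argument introduces the closest product state in its simplest form. The later sections remove the square root.

\paragraph{SDP relaxation and rounding.}
Regard each pair (player, question) as a Boolean variable. A clause is then a conjunction of $k$ literals on distinct variables. The relaxation of~\cite{MM14} has vectors $v_{y,+1},v_{y,-1}$ for each variable $y$ and a vector $z_C$ for each clause. It maximizes $\sum_Cw_C\norm{z_C}^2$ subject to $\norm{z_C}\le1$ and
\[
\norm{v_{y,+1}}^2+\norm{v_{y,-1}}^2\le1,\quad \langle v_{y,+1},v_{y,-1}\rangle=0,\quad
\langle v_{y,b},z_C\rangle=\norm{z_C}^2,\quad \langle v_{y,-b},z_C\rangle=0,
\]
where the last two constraints are imposed whenever $C$ requires $y=b$. Bakshi proves that for $k\ge10$, a noisy Gaussian rounding of an optimal solution satisfies each clause with probability at least $(k/2^k)\norm{z_C}^2$~\cite[Section~5]{Bak26}. Thus $\omega\ge(k/2^k)\SDP$.

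The program also relaxes the entangled value. By Naimark dilation, we may assume that the measurements are projective. Set $v_{(i,q_i),b}=P_i^{q_i,b}\psi$ and $z_C=P_C\psi$, viewed as real vectors. Since $P_i^{q_i,a_i}P_C=P_C$ and $P_i^{q_i,-a_i}P_C=0$ for $C=(q,a)$, all constraints hold, and the objective is the value of the strategy. Therefore
\[
(k/2^k)\,\omega^*\le(k/2^k)\SDP\le\omega\le\omega^*.
\]
The optimum lies in $[W/2^k,W]$, so it can be computed to any fixed relative error in polynomial time. This proves Theorem~\ref{thm:main}(c).

\paragraph{The closest product state.}
All our upper bounds on $\omega^*$ from here on come from the next lemma. It says that the spectral radius is at most the operator norm for the projective tensor norm. It plays the role that Haagerup's Cauchy--Schwarz inequality plays in~\cite{DSV15}.

\begin{lemma}[Closest product state]\label{lem:product}
Let $H=\sum_cB_c$ be a Hermitian operator on $\calH_1\otimes\dots\otimes\calH_k$, written as a finite sum of product operators. There is a unit product vector $\phi=\phi_1\otimes\dots\otimes\phi_k$ such that
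\[
\norm H\le\sum_c\norm{B_c\phi}.
\]
\end{lemma}

\begin{proof}
Let $\xi$ be a unit eigenvector of $H$ whose eigenvalue has absolute value $\norm H$. By compactness, some unit product vector $\phi$ maximizes $g=|\langle\xi,\phi\rangle|$. Product vectors span the space, so $g>0$. Each $B_c\phi$ is again a product vector, and hence $|\langle\xi,B_c\phi\rangle|\le g\norm{B_c\phi}$. It follows that
\[
g\norm H=|\langle\xi,H\phi\rangle|\le\sum_c|\langle\xi,B_c\phi\rangle|\le g\sum_c\norm{B_c\phi},
\]
and we divide by $g$.
\end{proof}

\paragraph{Comparing the two values.}
Fix the measurements of an entangled strategy and apply the lemma to $H=\sum_Cw_CP_C$. Since $0\preceq P_C\preceq I$, we have $\norm{P_C\phi}^2\le\langle\phi,P_C\phi\rangle$. By Cauchy--Schwarz,
\[
\norm H\le\sum_Cw_C\norm{P_C\phi}\le\sqrt W\Big(\sum_Cw_C\langle\phi,P_C\phi\rangle\Big)^{1/2}.
\]
The last sum is the value of a strategy with a product state, so it is at most $\omega$. Hence
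\begin{equation}\label{eq:sqrt}
\omega^*\le\sqrt{W\omega}.
\end{equation}
Uniformly random answers win with probability $W/d^k$, so $W\le d^k\omega$. This proves the first half of Theorem~\ref{thm:bell}.

\paragraph{Hardness with a square-root loss.}
Chan's theorem makes it NP-hard to distinguish $\omega\ge1-\varepsilon$ from $\omega\le K/2^k+\varepsilon$, for games in which each outcome of the referee's coins admits at most $K$ winning answer tuples~\cite{Cha16}. Such games have $W\le K$. In the second case, \eqref{eq:sqrt} gives $\omega^*\le K/2^{k/2}+\sqrt{K\varepsilon}$. So Chan's games are already sound against entanglement, with half the exponent.

\paragraph{The square root is necessary.}
We now prove the second half of Theorem~\ref{thm:bell}. We place copies of the Khot--Vishnoi game~\cite{KV15,BRSW12} on the edges of a graph, as Amr, Palazuelos and de Vicente did for a triangle~\cite{APV20}. For even $k$, take a perfect matching on $[k]$. For odd $k$, take a triangle and a perfect matching on the other players. Let $n_e$ be the largest power of two that is at most $d$ for a matching edge $e$, and at most $\sqrt d$ for a triangle edge. Put $d_i=\prod_{e\ni i}n_e\le d$ and $\rho=1/\ln d<1$.

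For a power of two $n$, the rows of the Sylvester--Hadamard matrix form a subgroup of $\pmo^n$ of size $n$. Each coset, scaled by $n^{-1/2}$, is an orthonormal basis. Independently for each edge $e=\{i,j\}$, the referee draws uniform $\rho$-correlated strings $u,u'\in\pmo^{n_e}$, and sends the coset of $u$ to player $i$ and the coset of $u'$ to player $j$. The players win if each of them names all of her strings correctly. Player $i$ has $d_i$ possible answers, which we pad to $d$ with losing ones.

Entangled players share a maximally entangled state of dimension $n_e$ on each edge and measure in the bases they receive. They name $u$ and $u'$ with probability $\E\langle u,u'\rangle^2/n_e^3\ge\rho^2/n_e$. Thus $\omega^*\ge\prod_e\rho^2/n_e$.

For a deterministic strategy, let $f_i$ be the indicator that player $i$ is correct, as a function of her strings. Its mean is at most $1/d_i$. The two-function hypercontractive inequality states that $\E f(u)h(u')\le\norm f_{1+\rho}\norm h_{1+\rho}$ for nonnegative $f,h$~\cite[Chapter~10]{OD14}. Apply it to one edge at a time, with the other strings fixed. Each application replaces two functions by their $L^{1+\rho}$ norms in the strings of that edge, and at the end
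\[
\E\prod_if_i\le\prod_i\norm{f_i}_{1+\rho}\le\prod_id_i^{\,\rho-1}\le3^k\prod_en_e^{-2},
\]
where we used $1/(1+\rho)\ge1-\rho$ and $d_i^{\,\rho}<3$. The graph has at most $\min\{k,(k+3)/2\}$ edges, and $\prod_en_e\ge2^{-k}d^{k/2}$. Therefore $\omega^*/\omega\ge3^{-k}\prod_e\rho^2n_e\ge6^{-k}\rho^{k+3}d^{k/2}$, as claimed.

The loss in \eqref{eq:sqrt} comes from applying Lemma~\ref{lem:product} to the clauses themselves, which ignores all cancellation between them. In the next section we perform the cancellation first and apply the lemma afterwards.

\section{An Entangled Decoupling Inequality}\label{sec:decoupling}

We consider long code tests in which one player's string is independent of each other player's string separately. We show that entangled players can produce a noticeable correlation in such a test only if a classical labeling has noticeable agreement.

\begin{definition}\label{def:test}
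A \emph{test with pivot $j\in[k]$} first draws a \emph{frame} $\theta$ from a finite probability space. The frame specifies, for each player $i$, a vertex $v_i$ in a finite set $V_i$ and a map $\pi_i\colon[L_i]\to[R]$. The test then draws strings $x_i\in\pmo^{L_i}$. For $t\in[R]$, \emph{block $t$} consists of the bits $x_i(s)$ with $i\in[k]$ and $\pi_i(s)=t$. We require that, conditioned on any frame,
\begin{enumerate}
\item[(i)] the $R$ blocks are mutually independent,
\item[(ii)] each $x_i$ is uniform, and
\item[(iii)] $x_j$ is independent of $x_i$, for each $i\ne j$.
\end{enumerate}
The \emph{agreement} of the test is
\[
\agr=\max_{i\ne j}\ \max_{\ell_i,\ell_j}\ \Pr_\theta\big[\pi_i(\ell_i(v_i))=\pi_j(\ell_j(v_j))\big],
\]
where $\ell_i$ and $\ell_j$ range over the maps $V_i\to[L_i]$ and $V_j\to[L_j]$.
\end{definition}

\begin{theorem}[Entangled decoupling]\label{thm:decoupling}
Fix a test with pivot $j$ and a number $\Lambda>0$. For $i\in[k]$ and $v\in V_i$, let $F_i^v$ map $\pmo^{L_i}$ to Hermitian contractions on $\calH_i$, with
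\[
\sum_\alpha|\alpha|\,\widehat{F_i^v}(\alpha)^2\preceq\Lambda I.
\]
Suppose that $\widehat{F_j^v}(\emptyset)=0$ for all $v\in V_j$. Then
\[
\Big\lVert\E_{\theta,x}\bigotimes_{i=1}^kF_i^{v_i}(x_i)\Big\rVert\le\binom{k-1}2\Lambda^{3/2}\sqrt{\agr}.
\]
\end{theorem}

The bound depends on neither the dimensions nor the label sizes. The first step of the proof is an operator form of the block-by-block hybrid argument used for classical tests~\cite{OW12,Cha16}. It leaves terms with three derivatives. After Lemma~\ref{lem:product}, two of these derivatives supply the labeling, and the third makes the sum over blocks bounded.

\begin{proof}
Assume that $j=1$, and call the operator in the statement $H$. Fix a frame and write $F_i=F_i^{v_i}$. For $t\in[R]$, define
\[
\Delta_t=\sum_{\substack{\alpha\ne\emptyset\\ \max\pi_1(\alpha)=t}}\widehat{F_1}(\alpha)\prod_{s\in\alpha}x_1(s),
\qquad
D_{i,t}=\sum_{\alpha:\;t\in\pi_i(\alpha)}\widehat{F_i}(\alpha)\prod_{s\in\alpha}x_i(s)\quad(i\ge2).
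\]
Since $F_1$ has mean zero, $F_1(x_1)=\sum_t\Delta_t$. The operator $M_{i,t}=F_i(x_i)-D_{i,t}$ is the average of $F_i$ over the bits of $x_i$ in block $t$. It is therefore a contraction, and it does not depend on block $t$.

We first cancel the terms of low order. For a fixed $t$, substitute $F_i(x_i)=M_{i,t}+D_{i,t}$ for $i\ge2$, and group the terms by the first two positions at which $D$ is chosen. This gives
\begin{equation}\label{eq:expand}
\bigotimes_{i=2}^kF_i(x_i)=N_t+\sum_{i=2}^kN_{t,i}+\sum_{2\le i<i'\le k}N_{t,i,i'}.
\end{equation}
Here $N_t$ has $M$ in every position, and $N_{t,i}$ has $D$ in position $i$ and $M$ elsewhere. The term $N_{t,i,i'}$ has $D$ in positions $i$ and $i'$, has $M$ in the other positions before $i'$, and has $F$ in the positions after $i'$.

Fix $i\ge2$, and condition on $x_i$ and on all blocks other than $t$. This determines $N_t$ and $N_{t,i}$. By (i)--(iii), the bits of $x_1$ in block $t$ are still uniform. Every monomial of $\Delta_t$ contains one of these bits, so $\Delta_t$ has conditional mean zero. Hence $\E_x[\Delta_t\otimes N_t]=\E_x[\Delta_t\otimes N_{t,i}]=0$. Tensoring \eqref{eq:expand} with $\Delta_t$, summing over $t$ and averaging, we obtain
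\begin{equation}\label{eq:third-order}
H=\sum_{2\le i<i'\le k}\E_{\theta,x}\sum_{t=1}^R\Delta_t\otimes N_{t,i,i'}.
\end{equation}

Next we remove the entanglement. The operator $H$ is Hermitian, and \eqref{eq:third-order} writes it as a finite sum of product operators. Lemma~\ref{lem:product} gives unit vectors $\phi_1,\dots,\phi_k$, which do not depend on the frame. Bounding the contribution of each factor $M$ or $F$ by one, we get
\begin{equation}\label{eq:scalar}
\norm H\le\sum_{2\le i<i'\le k}\E_{\theta,x}\sum_{t=1}^R\norm{\Delta_t\phi_1}\,\norm{D_{i,t}\phi_i}\,\norm{D_{i',t}\phi_{i'}}.
\end{equation}

It remains to estimate these scalars. For $i\in[k]$, $v\in V_i$ and $s\in[L_i]$, let
\[
p_i^v(s)=\frac1\Lambda\sum_{\alpha\ni s}\norm{\widehat{F_i^v}(\alpha)\phi_i}^2.
\]
The hypothesis gives $\sum_sp_i^v(s)\le1$. For a given frame, put $r_i(t)=\sum_{s:\,\pi_i(s)=t}p_i^{v_i}(s)$, so that $\sum_tr_i(t)\le1$. Every set $\alpha$ occurring in $\Delta_t$ or $D_{i,t}$ contains a label that is mapped to $t$. By (ii) and Parseval's identity,
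\[
\E_x\norm{\Delta_t\phi_1}^2\le\Lambda r_1(t),\qquad \E_x\norm{D_{i,t}\phi_i}^2\le\Lambda r_i(t).
\]
Cauchy--Schwarz and the independence of $x_1$ and $x_i$ now give
\begin{align*}
\E_x\big[\norm{\Delta_t\phi_1}\norm{D_{i,t}\phi_i}\norm{D_{i',t}\phi_{i'}}\big]
&\le\Big(\E_x\norm{\Delta_t\phi_1}^2\cdot\E_x\norm{D_{i,t}\phi_i}^2\Big)^{1/2}\Big(\E_x\norm{D_{i',t}\phi_{i'}}^2\Big)^{1/2}\\
&\le\Lambda^{3/2}\sqrt{r_1(t)r_i(t)}\,\sqrt{r_{i'}(t)}.
\end{align*}
Apply Cauchy--Schwarz once more, over $\theta$ and $t$, and use $\sum_tr_{i'}(t)\le1$. The term of \eqref{eq:scalar} indexed by $(i,i')$ is then at most
\[
\Lambda^{3/2}\Big(\E_\theta\sum_tr_1(t)r_i(t)\Big)^{1/2}.
\]

Finally, choose the labels $\ell_1(v)$ and $\ell_i(v)$ independently from $p_1^v$ and $p_i^v$, placing any missing mass on the label $1$. For each frame, the probability that $\pi_1(\ell_1(v_1))=\pi_i(\ell_i(v_i))$ is at least $\sum_tr_1(t)r_i(t)$. Averaging over frames shows that $\E_\theta\sum_tr_1(t)r_i(t)\le\agr$. There are $\binom{k-1}2$ pairs $(i,i')$, and the theorem follows.
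\end{proof}

The two hypotheses of the theorem are enforced by noise and folding. To \emph{play a test with noise} $\eta\in(0,1/2)$, the referee draws $\theta$ and $x$. Independently for each $i$, the referee flips each bit of $x_i$ with probability $\eta$ to obtain $y_i$, draws a uniform sign $b_i$, and sends $(v_i,b_iy_i)$ to player $i$. On receiving $a_i\in\pmo$, the referee records $c_i=b_ia_i$.

\begin{corollary}[Small bias]\label{cor:bias}
Play a test with pivot $j$ and noise $\eta$. For every entangled strategy and every $S\subseteq[k]$ containing $j$,
\[
\Big|\E\prod_{i\in S}c_i\Big|\le k^2\eta^{-3/2}\sqrt{\agr}.
\]
\end{corollary}

\begin{proof}
Let $A_i^v(y)$ be the observable of player $i$ on the question $(v,y)$. For $i\in S$, define $F_i^v(x_i)=\E[b_iA_i^v(b_iy_i)\mid x_i]$, and for $i\notin S$ let $F_i^v=I$. These are Hermitian contractions. The noise and the signs are independent across players, so
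\[
\E\prod_{i\in S}c_i=\Big\langle\psi,\E_{\theta,x}\bigotimes_iF_i^{v_i}(x_i)\,\psi\Big\rangle.
\]
Let $\rho=1-2\eta$ and $i\in S$. Then $\widehat{F_i^v}(\alpha)$ equals $\rho^{|\alpha|}\widehat{A_i^v}(\alpha)$ for odd $|\alpha|$ and vanishes for even $|\alpha|$. In particular, $\widehat{F_j^v}(\emptyset)=0$. We have $m\rho^{2m}\le\rho+\dots+\rho^m\le1/\eta$ for all $m\ge1$, and $\sum_\alpha\widehat{A_i^v}(\alpha)^2\preceq I$ by Parseval. Hence Theorem~\ref{thm:decoupling} applies with $\Lambda=1/\eta$.
\end{proof}

\section{Reduction and Analysis}\label{sec:reduction}

Call a distribution on $\pmo^k$ \emph{pairwise uniform} if every two of its coordinates are uniform on $\pmo^2$. We prove the hardness statements in the following general form.

\begin{theorem}[Pairwise independence against entangled players]\label{thm:restated}
Fix $k\ge3$, $\varepsilon>0$, a predicate $P\colon\pmo^k\to\{0,1\}$, and a pairwise uniform distribution $\mu$ with rational probabilities. Consider games in which the referee multiplies the answers by private signs and applies $P$. Assuming the Unique Games Conjecture, it is NP-hard to distinguish
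\[
\omega\ge\E_{z\sim\mu}P(z)-\varepsilon
\qquad\text{from}\qquad
\omega^*\le\frac{|P^{-1}(1)|}{2^k}+\varepsilon.
\]
If $\mu$ is uniform on a subgroup of $\pmo^k$, the conjecture is not needed.
\end{theorem}

\begin{mdframed}
\begin{reduction}[From Unique Games, after \cite{AM09}]\label{red:ug}\mbox{}
\begin{description}
\item[Input:] An instance $\calL$ with bijections on $[R]$, and a noise rate $\eta$.
\item[Operations:]\mbox{}
\begin{enumerate}
\item Draw $u$ from its marginal. Given $u$, draw $k$ independent constraints $(u,v_i,\pi_i)$.
\item Draw $z^1,\dots,z^R\sim\mu$ independently, and set $x_i(s)=z_i^{\pi_i(s)}$.
\item Play this test with noise $\eta$.
\end{enumerate}
\item[Output:] The game that accepts when $P(c_1,\dots,c_k)=1$.
\end{description}
\end{reduction}
\end{mdframed}

\begin{mdframed}
\begin{reduction}[From Label Cover, after \cite{Cha16}]\label{red:lc}\mbox{}
\begin{description}
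\item[Input:] An instance $\calL$ and a noise rate $\eta$. Here $\mu$ is uniform on a subgroup.
\item[Operations:] Independently for each $j\in[k]$, run the following test $T_j$.
\begin{enumerate}
\item Draw a constraint $(u,v,\pi)$. Set $(v_j,\pi_j)=(u,\mathrm{id})$, and $(v_i,\pi_i)=(v,\pi)$ for $i\ne j$.
\item Draw $x_j\in\pmo^R$ uniformly. Independently for each $s\in[L]$, draw $z^s\sim\mu$ conditioned on $z_j^s=x_j(\pi(s))$. Set $x_i(s)=z_i^s$ for $i\ne j$.
\item Form the $k$ questions with noise $\eta$ and signs $b_1^{(j)},\dots,b_k^{(j)}$.
\end{enumerate}
Send player $i$ her questions from all $k$ tests, receive a single bit $a_i$, and record $c_i=a_i\prod_jb_i^{(j)}$.
\item[Output:] The game that accepts when $P(c_1,\dots,c_k)=1$.
\end{description}
\end{reduction}
\end{mdframed}

To deduce Theorem~\ref{thm:main} we need two standard distributions, the Hadamard code and the distribution of De and Mossel~\cite{DM13}.

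\begin{lemma}[Pairwise uniform distributions]\label{lem:distributions}
There is a subgroup of $\pmo^k$ of size at most $K$ whose uniform distribution is pairwise uniform. There is also a rational pairwise uniform distribution that gives the all-ones string probability at least $1/k^+$.
\end{lemma}

\begin{proof}
Write $K=2^m$ and choose distinct nonzero vectors $h_1,\dots,h_k\in\mathbb F_2^m$. Any two of them are linearly independent, so the subgroup $\{((-1)^{\langle h_i,y\rangle})_{i\in[k]}:y\in\mathbb F_2^m\}$ has the required property.

For the second claim, let $k$ be odd. With probability $1/(k+1)$ take the all-ones string, and otherwise take a uniform string with coordinate sum $-1$. The coordinate sum has mean $0$ and second moment $(k^2+k)/(k+1)=k$. By symmetry, $\E z_i=0$ and $\E z_iz_{i'}=0$ for $i\ne i'$, which is pairwise uniformity. For even $k$, use this distribution on $k+1$ bits and delete one coordinate.
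\end{proof}

The plan is the same for both reductions. If $\calL$ has a good labeling, classical players can make $c=(c_1,\dots,c_k)$ close in distribution to $\mu$. If it has none, Corollary~\ref{cor:bias} shows that every parity of $c$ is nearly unbiased under every entangled strategy.

\begin{proof}[Proof of Theorem~\ref{thm:restated}]
We may assume that $\varepsilon<1$ is rational. Set $\eta=\varepsilon/(2k^2)$, and choose $\delta\le\varepsilon/(2k)$ so small that $\beta:=k^2\eta^{-3/2}\sqrt\delta\le\varepsilon/2^k$. Take $\calL$ from the relevant hard problem with parameter $\delta$. Both reductions sample $k$ constraints and a constant amount of further data, so the weights of the game can be listed in polynomial time.

We begin with completeness. Let $\ell$ be an optimal labeling. In Reduction~\ref{red:ug}, each player answers the question $(v,y)$ with $y(\ell(v))$. Except with probability $k\delta+k\eta\le\varepsilon$, all $k$ constraints are satisfied and none of the $k$ bits read is flipped by the noise. Then $c_i=x_i(\ell(v_i))=z_i^{\ell(u)}$ for all $i$, and $z^{\ell(u)}$ has distribution $\mu$.

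In Reduction~\ref{red:lc}, each player reads one bit in this way from each of her $k$ questions and answers with their product. All constraints are satisfied. Except with probability $k^2\eta\le\varepsilon$, none of the bits read is flipped. In that case the sign-corrected bits read in $T_j$ form the string $z^{\ell(v)}$ of that test, because $x_j(\ell(u))=x_j(\pi(\ell(v)))=z_j^{\ell(v)}$. So $c$ is the product of these $k$ strings. They are independent and uniform on the subgroup, and their product has distribution $\mu$. In both reductions, $\omega\ge\E_\mu P-\varepsilon$.

We turn to soundness. Suppose that $\val(\calL)\le\delta$, and fix an entangled strategy. We claim that
\begin{equation}\label{eq:all-parities}
\Big|\E\prod_{i\in S}c_i\Big|\le\beta\qquad\text{for every nonempty }S\subseteq[k].
\end{equation}
Fix $S$ and choose $j\in S$.

In Reduction~\ref{red:ug}, block $t$ is the string $z^t$. Since $\mu$ is pairwise uniform, Definition~\ref{def:test} holds with pivot $j$. To bound the agreement, fix $i\ne j$ and maps $\ell_i,\ell_j$. Label each vertex $v$ by $\ell_j(v)$. Label each vertex $u$ by $\pi'(\ell_i(v'))$, where $(u,v',\pi')$ is a random constraint conditioned on $u$. The expected value of this labeling is exactly $\Pr[\pi_i(\ell_i(v_i))=\pi_j(\ell_j(v_j))]$. Hence $\agr\le\delta$, and Corollary~\ref{cor:bias} gives \eqref{eq:all-parities}.

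In Reduction~\ref{red:lc}, consider the test $T_j$. Its block $t$ is determined by $x_j(t)$ and the strings $z^s$ with $\pi(s)=t$, so the blocks are independent. Fix $i\ne j$. Conditioned on $x_j$, the bits $x_i(s)$ are independent, and each is uniform because $\mu$ is pairwise uniform. Thus $x_i$ is uniform and independent of $x_j$. So $T_j$ is a test with pivot $j$, and its agreement is $\val(\calL)\le\delta$. Now condition on all the randomness of the other $k-1$ tests. With those questions fixed, the players' measurements form an entangled strategy for $T_j$. The product $\prod_{i\in S}c_i$ differs from the corresponding product in $T_j$ by a fixed sign. Applying Corollary~\ref{cor:bias} and averaging over the conditioning gives \eqref{eq:all-parities}.

Finally, expand $P$ in the Fourier basis. Since $|\widehat P(S)|\le1$, the winning probability is
\[
\E P(c)=\sum_{S\subseteq[k]}\widehat P(S)\,\E\prod_{i\in S}c_i\le\widehat P(\emptyset)+2^k\beta\le\frac{|P^{-1}(1)|}{2^k}+\varepsilon.\qedhere
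\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), let $\mu$ be uniform on the subgroup of Lemma~\ref{lem:distributions}, and let $P$ be the indicator of this subgroup. For (b), take the second distribution of the lemma, and let $P$ accept only the all-ones string. Since $\omega\le\omega^*$ and $\varepsilon$ is arbitrary, any ratio better than $k^+/2^k$ would separate the two cases. Part (c) was proved in Section~\ref{sec:warmup}.
\end{proof}

Two questions remain. Lemma~\ref{lem:product} needs a tensor product of Hilbert spaces, so we do not prove soundness against commuting-operator strategies. Also, Theorem~\ref{thm:bell} is tight in the exponent for large $d$, but we do not know whether $2^{k/2}$ is the right growth rate for one-bit answers.

\section*{AI disclosure}
This manuscript was written by an AI system. Its proofs have not been refereed or machine-checked.

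\begin{thebibliography}{99}\footnotesize
\bibitem{APV20} A.~Amr, C.~Palazuelos, J.~I.~de Vicente. Unbounded Bell violations for quantum genuine multipartite non-locality. arXiv:2002.12614.
\bibitem{ALMSS98} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J.~ACM}, 1998.
\bibitem{AM09} P.~Austrin, E.~Mossel. Approximation resistant predicates from pairwise independence. \emph{Computational Complexity}, 2009.
\bibitem{Bak26} A.~Bakshi. On the approximability of Boolean Max-$k$-CSP. arXiv:2608.05331.
\bibitem{Bei10} S.~Beigi. A lower bound on the value of entangled binary games. \emph{Quantum Inf.\ Comput.}, 2010.
\bibitem{BRSW12} H.~Buhrman, O.~Regev, G.~Scarpa, R.~de Wolf. Near-optimal and explicit Bell inequality violations. \emph{Theory of Computing}, 2012.
\bibitem{Cha16} S.~O.~Chan. Approximation resistance from pairwise-independent subgroups. \emph{J.~ACM}, 2016.
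\bibitem{CCT26} R.~Cleve, E.~Culf, A.~Taller. XOR games at full tilt: the hardness of binary nonlocal games. arXiv:2607.06876.
\bibitem{CHTW04} R.~Cleve, P.~H\o yer, B.~Toner, J.~Watrous. Consequences and limits of nonlocal strategies. \emph{CCC}, 2004.
\bibitem{DM13} A.~De, E.~Mossel. Explicit optimal hardness via Gaussian stability results. \emph{ACM Trans.\ Comput.\ Theory}, 2013.
\bibitem{DSV15} I.~Dinur, D.~Steurer, T.~Vidick. A parallel repetition theorem for entangled projection games. \emph{Computational Complexity}, 2015.
\bibitem{Has01} J.~H\aa stad. Some optimal inapproximability results. \emph{J.~ACM}, 2001.
\bibitem{IV12} T.~Ito, T.~Vidick. A multi-prover interactive proof for NEXP sound against entangled provers. \emph{FOCS}, 2012.
\bibitem{JNVWY20} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, H.~Yuen. $\mathrm{MIP}^*=\mathrm{RE}$. arXiv:2001.04383.
\bibitem{KKMTV11} J.~Kempe, H.~Kobayashi, K.~Matsumoto, B.~Toner, T.~Vidick. Entangled games are hard to approximate. \emph{SIAM J.~Comput.}, 2011.
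\bibitem{KRT10} J.~Kempe, O.~Regev, B.~Toner. Unique games with entangled provers are easy. \emph{SIAM J.~Comput.}, 2010.
\bibitem{Kho02} S.~Khot. On the power of unique 2-prover 1-round games. \emph{STOC}, 2002.
\bibitem{KV15} S.~Khot, N.~Vishnoi. The unique games conjecture, integrality gap for cut problems and embeddability of negative-type metrics into $\ell_1$. \emph{J.~ACM}, 2015.
\bibitem{LIN26} $\text{LIN-MIP}^*=\mathrm{RE}$. Preprint, arXiv:2612.47621, Appendix~A.3.
\bibitem{MM14} K.~Makarychev, Y.~Makarychev. Approximation algorithm for non-Boolean Max-$k$-CSP. \emph{Theory of Computing}, 2014.
\bibitem{Mak26} Y.~Makarychev. Sharp analysis of Gaussian rounding for Boolean Max $k$-CSP. arXiv:2608.07800.
\bibitem{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{OW12} R.~O'Donnell, J.~Wright. A new point of NP-hardness for unique games. \emph{STOC}, 2012.
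\bibitem{OAI26} OpenAI. The Unique Games Theorem. Preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem{PV16} C.~Palazuelos, T.~Vidick. Survey on nonlocal games and operator space theory. \emph{J.~Math.\ Phys.}, 2016.
\bibitem{LD26} Quantum soundness of low-degree testing. Preprint, arXiv:2612.50159, Corollary~6.3.
\bibitem{Raz98} R.~Raz. A parallel repetition theorem. \emph{SIAM J.~Comput.}, 1998.
\bibitem{ST06} A.~Samorodnitsky, L.~Trevisan. Gowers uniformity, influence of variables, and PCPs. \emph{STOC}, 2006.
\bibitem{Vid16} T.~Vidick. Three-player entangled XOR games are NP-hard to approximate. \emph{SIAM J.~Comput.}, 2016; erratum, 2020.
\end{thebibliography}

\end{document}
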